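\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\de}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The Exact Range of Well-Posedness for Vlasov-McKean Equations with a Lyapunov Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

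\begin{abstract}
We consider path-dependent Vlasov-McKean equations with a Lyapunov function $V$ and a measurable interaction bounded by a multiple of $V(x)^\alpha V(y)^\beta$. Mehri and Stannat proved weak uniqueness for $\alpha=1/4$, $\beta=1/2$. We show that such a bound guarantees uniqueness if and only if $\alpha+\beta\le 1$ and $\beta<1$, and we prove existence throughout this range. Our counterexamples outside the range have smooth coefficients and additive non-degenerate noise. Without any Lyapunov function, we show that there is at most one solution along which the interaction kernel is square integrable. For measurable kernels of linear growth, a second moment of the initial law suffices for well-posedness, and no lower moment does.
\end{abstract}

\section{Introduction}

This paper determines how fast the interaction in a Vlasov-McKean equation may grow, in powers of a Lyapunov function $V\ge1$, before uniqueness in law is lost. The model case is
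\begin{equation}\label{model}
\de X_t=\sigma(t,X_t)\big(\tilde\E\,k(t,X_t,\tilde X_t)\,\de t+\de W_t\big),
\qquad |k(t,x,y)|\le K\,V(t,x)^\alpha V(t,y)^\beta,
\end{equation}
where $\tilde X$ is an independent copy of $X$, $k$ is measurable and $\E V(0,X_0)<\infty$. Scheutzow \cite{Sch} showed that noiseless equations with locally Lipschitz coefficients can have several solutions. Non-degenerate noise restores uniqueness for bounded kernels. The next example shows that it need not do so for unbounded kernels, even if they are dominated by $V(t,y)$.

\begin{example}\label{corner}
Let $d=2$, $\sigma=I$, $T=1$, and let $X_0$ be standard Gaussian. For $z\in\R$ put $e_\lambda(t,z)=\exp(\lambda z-\lambda^2(1+t)/2)$ and
\[
v(t,z)=\int_1^\infty e_\lambda(t,z)\frac{\de\lambda}{\lambda^{3/2}},\qquad
h(t,z)=\int_{t^{-2}}^\infty e_\lambda(t,z)\frac{\de\lambda}{\lambda^{3/2}},\qquad h(0,z)=0 .
\]
These functions are smooth, $0\le h\le v$, $\partial_zv>0$ and $\partial_tv+\frac12\partial_z^2v=0$. For $c>0$ set
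\[
V(t,x)=1+v(t,x_1)+v(t,x_2),\qquad k(t,x,y)=-c\,\big(h(t,y_2),h(t,y_1)\big).
\]
Then $\E V(0,X_0)=5$, and for all $t,x,y$,
\[
\partial_tV(t,x)+\nabla V(t,x)\cdot k(t,x,y)+\tfrac12\Delta V(t,x)\le0,\qquad |k(t,x,y)|\le cV(t,y).
\]
If $Z$ is Gaussian with mean $-st^2$, $s>0$, and variance $1+t$, then $\E e_\lambda(t,Z)=e^{-\lambda st^2}$. Hence $\E h(t,Z)=t\chi(s)$, where $\chi(s)=\int_1^\infty e^{-su}u^{-3/2}\de u$. Therefore
\[
X_t=X_0+W_t-t^2(s_1,s_2)
\]
solves \eqref{model} whenever $2s_1=c\chi(s_2)$ and $2s_2=c\chi(s_1)$. The positive continuous function $s\chi(s)$ tends to zero at $0$ and at $\infty$, so it takes the same value at two points $s_1\ne s_2$. Both equations then hold with $c=2s_1/\chi(s_2)$. Exchanging $s_1$ and $s_2$ gives a second solution, with a different law.
\end{example}

Several sufficient conditions for uniqueness are known. Mishura and Veretennikov \cite{MV} and Lacker \cite{L18} combine Girsanov's theorem with the total variation distance. Mehri and Stannat \cite[Corollary 2.5]{MS}, whose paper is our starting point, use a weighted total variation distance and obtain $(\alpha,\beta)=(1/4,1/2)$ for equations with delay.

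For non-degenerate Markovian equations, Manita, Romanov and Shaposhnikov \cite[Theorem 3.1]{MRS} allow the exponents $(1/2,1/2)$ in the dependence on the law, but restrict the size of the drift further. Related estimates are in \cite{BRS}. Ren \cite{Ren} treats $(\alpha,\beta)=(0,1)$ for bounded, uniformly elliptic $\sigma$, under assumptions that include $|\nabla V|+|\mathrm D^2V|\le KV$. The function $V$ of Example \ref{corner} violates this bound.

Path-dependent measurable kernels of linear growth are treated with relative entropy by Lacker \cite{L23} and Han \cite[Theorem 1.1]{Han}, for initial laws with a Gaussian moment. Recently Hong, Liu and Stannat \cite{HLS} proved well-posedness without exponential moments for drifts that factor through $\sigma$, assuming local Lipschitz continuity of the coefficients. Other examples of non-uniqueness can be found in \cite{MRS,BNP}.

Our main result is that the exact range of exponents $\alpha,\beta\ge0$ is
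\begin{equation}\label{range}
\alpha+\beta\le1,\qquad \beta<1 .
\end{equation}
In this range we prove uniqueness (Theorem \ref{unique}) and existence (Theorem \ref{exist}), allowing delay, degenerate $\sigma$ and nonlinear dependence on the law. At every point outside it, uniqueness fails for a smooth planar equation with $\sigma=I$ (Corollary \ref{sharp}). For kernels of growth $(1+|x|)^{m_1}(1+|y|)^{m_2}$, $m_1>0$, the order of the required initial moment drops from $\max(4m_1,2m_2)$ in \cite[Example 2.6]{MS} to the optimal value $m_1+m_2$. In the setting of \cite[Theorem 1.1]{Han}, the Gaussian moment is replaced by a second moment, which is again optimal (Corollary \ref{coeff}). We also prove a uniqueness theorem with no Lyapunov function (Theorem \ref{abstract}). In its simplest form it says that at most one solution satisfies $\int_0^T\E\tilde\E|k(t,X_t,\tilde X_t)|^2\de t<\infty$. As in the uniqueness results of \cite{MS}, $\sigma$ never depends on the law.

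We compare two laws through their density processes with respect to their average, and apply the Burkholder-Davis-Gundy (BDG) inequality. This device comes from the theory of Hellinger processes; see Kabanov, Liptser and Shiryaev \cite{KLS} and, for exponents $q\ge2$, Dzhaparidze and Valkeila \cite{DV}. The part $\alpha>1/2$ of the line $\alpha+\beta=1$ requires $q<2$. There our estimate loses a logarithm, but the maximal inequality for $V$ keeps the loss within Osgood's condition.

\section{Uniqueness Result}

Fix $T>0$ and $r\ge0$. Let $\cC=C([-r,T],\R^d)$, with coordinate process $X$ and filtration $\cF_t=\sigma(X_s:s\le t)$. A \emph{law} is a probability measure $\mu$ on $\cC$, and $\mu(g)=\E_\mu g=\int g\,\de\mu$. For $\cF_t$-measurable $\phi\ge0$ put
\[
\|\mu-\nu\|_{t,\phi}=\sup\{|\mu(g)-\nu(g)|:\ g\text{ bounded and $\cF_t$-measurable},\ |g|\le\phi\}.
\]
We write $[\,\cdot\,]$ for quadratic variation, $\cE$ for the stochastic exponential, and $\jb x=(1+|x|^2)^{1/2}$. Stochastic calculus is carried out in the usual augmentation of $(\cF_t)$.

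Fix a probability measure $\Xi$ on $C([-r,0],\R^d)$. We study
\begin{equation}\label{MV}
\de X_t=b(t,X)\de t+\sigma(t,X)\big(F(t,X,\mu)\de t+\de W_t\big),\qquad
\mu=\mathcal L(X),\quad X|_{[-r,0]}\sim\Xi .
\end{equation}
Here $b$, $\sigma$ and $F^\mu=F(\cdot,\cdot,\mu)$ are progressively measurable, with values in $\R^d$, $\R^{d\times d_1}$ and $\R^{d_1}$. We say that $F$ \emph{has kernel} $k$ if $F(t,x,\mu)=\int k(t,x,y)\mu(\de y)$, where $k$ is Borel on $[0,T]\times\cC\times\cC$ and depends only on the paths up to time $t$. Where this integral is not absolutely convergent, we set $F=0$.

\begin{definition}
Let $f$ be progressively measurable with values in $\R^{d_1}$, and let $\tau\le T$ be an $(\cF_t)$-stopping time. A law $\mu$ \emph{solves $\mathsf E(f)$ up to $\tau$} if $X|_{[-r,0]}\sim\Xi$, $\int_0^\tau(|b|+|\sigma f|+|\sigma|^2)\de s<\infty$ a.s., and
\[
X_{t\wedge\tau}-X_0-\int_0^{t\wedge\tau}(b+\sigma f)\,\de s
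\]
is a local martingale with covariation $\int_0^{t\wedge\tau}\sigma\sigma^T\de s$. We omit $\tau$ when $\tau=T$. The pair $(\mu,f)$ is \emph{admissible} if $\mu$ solves $\mathsf E(f)$ and $\int_0^T|f|^2\de s<\infty$ $\mu$-a.s. A \emph{solution} of \eqref{MV} is a law $\mu$ that solves $\mathsf E(F^\mu)$. In the kernel case we also require absolute convergence of the integral defining $F^\mu$ for $\de t\otimes\mu$-a.e.\ $(t,x)$.
\end{definition}

Thus solutions are the laws of weak solutions in the usual sense. Throughout we assume that the equation without interaction is well posed, in the following sense.
\begin{itemize}
\item[(A)] $\mathsf E(0)$ has a solution $P$, and every solution of $\mathsf E(0)$ up to an $(\cF_t)$-stopping time $\tau$ agrees with $P$ on $\cF_\tau$.
\end{itemize}
This is existence together with local uniqueness in the sense of \cite[Section III.2]{JS}. It holds if $\mathsf E(0)$ has a strong solution and pathwise uniqueness holds up to stopping times, which is how the hypothesis on $\sigma$ is used in \cite{MS}. In particular it holds for Lipschitz $b$ and $\sigma$.

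Let $\sigma^+$ be the pseudoinverse of $\sigma$, so that $\Pi=\sigma^+\sigma$ is an orthogonal projection. Under $P$, the process $B=\int\sigma^+(\de X-b\,\de t)$ is a local martingale with covariation $\int\Pi\,\de t$. We begin with a classical form of Girsanov's theorem. It does not require $f$ to be square integrable under $P$, which will matter below.

\begin{lemma}\label{girsanov}
If $(\mu,f)$ is admissible, then $\mu=Z_TP$ for a continuous $P$-martingale $Z\ge0$ satisfying $Z_t=1+\int_0^tZ_sf_s\cdot\de B_s$.
\end{lemma}

\begin{proof}
Replacing $f$ by $\Pi f$ changes neither $\sigma f$ nor the stochastic integral, so assume $f=\Pi f$. Put $A_t=\int_0^t|f|^2\de s\in[0,\infty]$ and $\tau_n=T\wedge\inf\{t:A_t=n\}$. These times increase with $n$. They are $(\cF_t)$-stopping times: for $t<T$, we have $\tau_n\le t$ exactly when the finite values of $A_s$, $s\in\mathbb Q\cap[0,t]$, have supremum at least $n$. Under $\mu$, almost surely $A_{\tau_n}\le n$, and $\tau_n=T$ for large $n$.

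Let $B^\mu=\int\sigma^+(\de X-(b+\sigma f)\de t)$ under $\mu$. By Novikov's criterion and Girsanov's theorem, $\cE(-\int f\cdot\de B^\mu)_{\tau_n}\mu$ solves $\mathsf E(0)$ up to $\tau_n$. By (A) it equals $P$ on $\cF_{\tau_n}$. Hence $A_{\tau_n}\le n$ also $P$-a.s., and inverting the density gives
\[
\mu=\cE\Big(\int f\cdot\de B\Big)_{\tau_n}P\qquad\text{on }\cF_{\tau_n}.
\]
Define $Z=\cE(\int f\cdot\de B)$ on $\bigcup_n[0,\tau_n]$. On the event that $\tau_n<T$ for all $n$ we have $A_{\tau_n}=n\to\infty$, so $Z_t\to0$ $P$-a.s.\ as $t\uparrow\sup_n\tau_n$. On this event we extend $Z$ by zero. Then $Z$ is continuous. Stopping when $Z$ reaches a given level and letting $n\to\infty$ in $L^2(P)$ shows that $Z$ is a local martingale satisfying the stated equation. Finally, for $G\in\cF_T$,
\[
\mu(G)=\lim_n\mu(G\cap\{\tau_n=T\})=\lim_n\E_P[Z_T;G\cap\{\tau_n=T\}]=\E_P[Z_T;G].
\]
In particular $\E_PZ_T=1$, so $Z$ is a martingale.
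\end{proof}

\begin{lemma}\label{midpoint}
Let $(\mu^1,f_1)$ and $(\mu^2,f_2)$ be admissible, and let $M=(\mu^1+\mu^2)/2$. There is a continuous $M$-martingale $D$, with $D_0=0$ and $|D|\le1$, such that $\mu^1=(1+D_t)M$ and $\mu^2=(1-D_t)M$ on $\cF_t$, and
\begin{equation}\label{bracket}
\|\mu^1-\mu^2\|_{t,\phi}=2\E_M[\phi|D_t|],\qquad
\de[D]_t\le\tfrac14(1-D_t^2)^2|f_1-f_2|^2\de t .
\end{equation}
Moreover, for $1<q<\infty$, $i=1,2$ and every progressive $h$ with values in $[0,\infty]$,
\begin{equation}\label{transfer}
\E_M\Big(\int_0^T(1-D_t^2)^2h_t^2\,\de t\Big)^{q/2}\le C_q\,\E_{\mu^i}\Big(\int_0^Th_t^2\,\de t\Big)^{q/2},
\end{equation}
with the convention $0\cdot\infty=0$.
\end{lemma}

\begin{proof}
Take $Z^1,Z^2$ from Lemma \ref{girsanov}. Their average is the density process of $M$, so $M$-a.s.\ it never vanishes. Set $D=(Z^1-Z^2)/(Z^1+Z^2)$. Then $1\pm D$ are the density processes of $\mu^1,\mu^2$ with respect to $M$. This gives the martingale property and the identity in \eqref{bracket}. Since $M\ll P$, covariations are the same under $M$ and $P$, and It\^o's formula yields
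\[
\de[D]=\Big(\frac{2Z^1Z^2}{(Z^1+Z^2)^2}\Big)^2|\Pi(f_1-f_2)|^2\de t=\tfrac14(1-D^2)^2|\Pi(f_1-f_2)|^2\de t .
\]

To prove \eqref{transfer} we may take $h$ bounded, by monotone convergence, and $i=1$. Put $Y=(1+D)/2\in[0,1]$ and $H_t=\int_0^th^2\de s$. Then $1-D^2\le4Y$, and Fubini's theorem gives
\[
\E_M\int_0^TY_t\,\de(H_t^{q/2})=\tfrac12\E_{\mu^1}H_T^{q/2}.
\]
It suffices to bound $\E_M(\int_0^TY^2\de H)^{q/2}$ by a multiple of the left-hand side.

If $q\ge2$, then $G_t=\int_0^tY^2\de H\le H_t$, so $\de(G^{q/2})\le Y\de(H^{q/2})$, and we are done. If $q<2$, put $S_t=\sup_{t\le s\le T}Y_s$ and $G_t=\int_0^tS^2\de H$. Since $S$ is non-increasing, $G_t\ge S_t^2H_t$. Therefore
\[
\Big(\int_0^TY^2\de H\Big)^{q/2}\le G_T^{q/2}\le\int_0^TS_t^q\,\de(H_t^{q/2}).
\]
Doob's inequality gives $\E_M[S_t^q\mid\cF_t]\le C_q\E_M[Y_T^q\mid\cF_t]\le C_qY_t$. As $H^{q/2}$ is adapted and absolutely continuous, Fubini's theorem completes the proof.
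\end{proof}

In \eqref{transfer} we are free to choose $i$. This allows a uniqueness class in which each solution is integrated only against itself.

\begin{theorem}\label{abstract}
Let $1<p,q<\infty$ with $1/p+1/q=1$.
\begin{enumerate}[label=(\roman*)]
\item For admissible pairs $(\mu^i,f_i)$ and $\cF_t$-measurable $\phi\ge0$,
\[
\|\mu^1-\mu^2\|_{t,\phi}\le C_q\|\phi\|_{L^p(\mu^1+\mu^2)}\min_{i=1,2}\Big\|\Big(\int_0^t|f_1-f_2|^2\de s\Big)^{1/2}\Big\|_{L^q(\mu^i)} .
\]
\item If $F$ has kernel $k$, then \eqref{MV} has at most one solution $\mu$ such that
\begin{equation}\label{energy}
\int_\cC\Big(\int_0^T\|k(t,x,\cdot)\|_{L^p(\mu)}^2\,\de t\Big)^{q/2}\mu(\de x)<\infty .
\end{equation}
In particular, at most one solution satisfies $k\in L^2(\de t\otimes\mu\otimes\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{bracket} and H\"older's inequality, the left-hand side is at most $2\|\phi\|_{L^p(M)}\|D_t\|_{L^q(M)}$. Apply BDG, \eqref{bracket}, and \eqref{transfer} with $h=|f_1-f_2|\mathbf 1_{[0,t]}$.

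(ii) Let $\mu^1,\mu^2$ be two such solutions. Put
\[
f_i=F^{\mu^i},\qquad h_i(t,x)=\|k(t,x,\cdot)\|_{L^p(\mu^i)}.
\]
Since $|f_i|\le h_i$, the pairs $(\mu^i,f_i)$ are admissible. The function $u(t)=\|D_t\|_{L^q(M)}$ is continuous and non-decreasing, with $u(0)=0$. Wherever $h_1+h_2<\infty$,
\[
|f_1-f_2|(t,x)=2\Big|\int k(t,x,y)D_t(y)M(\de y)\Big|\le2(h_1+h_2)(t,x)\,u(t).
\]
On the set where $h_1+h_2=\infty$ we have $1-D^2=0$ $\de t\otimes M$-a.e., by \eqref{transfer} and \eqref{energy}.

Let $t_0=\max\{t:u(t)=0\}$ and suppose that $t_0<T$. For $t>t_0$ we use BDG and \eqref{bracket}, and then apply \eqref{transfer} to each $h_i$ with its own measure $\mu^i$. This gives
\[
u(t)\le C_q\,u(t)\sum_{i=1}^2\Big\|\Big(\int_{t_0}^th_i^2\,\de s\Big)^{1/2}\Big\|_{L^q(\mu^i)} .
\]
By \eqref{energy} and dominated convergence, the sum tends to zero as $t\downarrow t_0$. This contradicts $u(t)>0$. Hence $D_T=0$ and $\mu^1=\mu^2$.
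\end{proof}

For $q=2$, part (i) shows that, up to a constant factor, the first of the two sums in the stability estimate of \cite[Theorem 2.4]{MS} can be dropped.

To reach the whole range \eqref{range} we need a further estimate. Let $U\ge1$ be a continuous adapted process on $\cC$, and let $L\ge1$. Consider the following bounds on a law $\mu$:
\begin{equation}\label{bounds}
\sup_{0\le t\le T}\mu(U_t)\le L,\qquad \mu\Big(\sup_{0\le t\le T}U_t\ge R\Big)\le\frac LR\quad\text{for all }R\ge1 .
\end{equation}
For $0\le\beta<1$ write
\[
\rho_t(\mu,\nu)=\sup_{0\le s\le t}\|\mu-\nu\|_{s,U_s^\beta},\qquad \omega(u)=u\log(e+1/u),\quad\omega(0)=0 .
\]
The function $\omega$ is increasing and $\int_{0+}\de u/\omega(u)=\infty$. By Osgood's lemma, every bounded measurable $\ell\ge0$ satisfies
\begin{equation}\label{osgood}
\ell(t)\le C\omega\Big(K^2\int_0^t\ell(s)\de s\Big)\ \text{ for all }t\in[0,T]\quad\Longrightarrow\quad\ell\equiv0 .
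\end{equation}

\begin{lemma}\label{critical}
Let $0\le\beta<1$. Let $(\mu^i,f_i)$, $i=1,2$, be admissible, with both $\mu^i$ satisfying \eqref{bounds}. Suppose that $|f_1-f_2|(t,\cdot)\le w(t)U_t^{1-\beta}$ for a bounded deterministic Borel function $w$. Then, with $C=C(\beta,L)$,
\[
\rho_t(\mu^1,\mu^2)^2\le C\,\omega\Big(\int_0^tw(s)^2\de s\Big).
\]
\end{lemma}

\begin{proof}
Put $q=1/(1-\beta)\in[1,\infty)$ and $\varepsilon=(\int_0^tw^2\de s)^{1/2}$. All norms below refer to $M$, which also satisfies \eqref{bounds}. H\"older's inequality and the monotonicity of $\|D_s\|_q$ give $\rho_t(\mu^1,\mu^2)\le2L^\beta\|D_t\|_q$. By \eqref{bracket}, $\de[D]\le U^{2/q}w^2\de s$. We may assume $\varepsilon>0$.

If $q\ge2$, the BDG and Minkowski inequalities give
\[
\|D_t\|_q^2\le C\int_0^t\|U_s^{2/q}\|_{q/2}\,w(s)^2\de s\le C\varepsilon^2 .
\]

Let $1\le q<2$. For $R\ge e$ put $\theta=t\wedge\inf\{s:U_s\ge R\}$ and $U^*=\sup_{s\le T}U_s$. Then
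\[
[D]_\theta\le(U^*\wedge R)^{2/q-1}\int_0^tU_sw(s)^2\de s,
\qquad \E_M[U^*\wedge R]\le1+L\log R ,
\]
where the second inequality follows by integrating the tail bound in \eqref{bounds}. By BDG and H\"older's inequality,
\[
\E_M|D_\theta|^q\le C\big(\E_M[U^*\wedge R]\big)^{1-q/2}\Big(\E_M\int_0^tU_sw(s)^2\de s\Big)^{q/2}\le C(\log R)^{1-q/2}\varepsilon^q .
\]
Since $|D_t|\le|D_\theta|+\mathbf 1_{\{U^*\ge R\}}$, we obtain
\[
\|D_t\|_q\le C\varepsilon(\log R)^{1/q-1/2}+(L/R)^{1/q}\le C\varepsilon(\log R)^{1/2}+CR^{-1/2}.
\]
Choose $R=e+\varepsilon^{-2}$.
\end{proof}

We now introduce the Lyapunov conditions. Let $V\in C^{1,2}([-r,T]\times\R^d,[1,\infty))$, and let $\kappa$ be a probability measure on $[-r,0]$. For $x\in\cC$ put
\begin{equation}\label{weights}
V_t(x)=V(t,x_t),\qquad V_t^*=\sup_{-r\le s\le t}V_s,\qquad U_t=\int V_{(t+s)\vee0}\,\kappa(\de s).
\end{equation}
Without delay, $U_t=V_t$. Let $\cP_V$ be the set of laws with $\sup_{-r\le t\le T}\mu(V_t)<\infty$. The following conditions are required for all $t\in[0,T]$, $x\in\cC$ and $\mu,\nu\in\cP_V$. Derivatives of $V$ are evaluated at $(t,x_t)$.
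\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\partial_tV+\nabla V\cdot(b+\sigma F^\mu)+\frac12\operatorname{tr}(\sigma^T\mathrm D^2V\sigma)\le K\big(V_t(x)+\mu(V_t)\big)$.
\item\label{C2} $|F(t,x,\mu)-F(t,x,\nu)|\le K\,U_t(x)^\alpha\|\mu-\nu\|_{t,U_t^\beta}$ if $\mu$ and $\nu$ have initial law $\Xi$.
\item\label{C3} $F^\mu$ is bounded on $\{(t,x):V_t^*(x)\le R\}$ for every $R$.
\item\label{C4} $\sup_{-r\le s\le0}\Xi(V_s)\le v_0$ for some $v_0<\infty$.
\end{enumerate}
We assume neither that $V$ has compact level sets nor any bound on its derivatives.

\begin{lemma}\label{apriori}
Assume \ref{C1} and \ref{C4}. Let $\mu\in\cP_V$, let $\nu$ solve $\mathsf E(F^\mu)$ up to $\tau$, and put $m_\mu(t)=e^{Kt}\big(v_0+K\int_0^te^{-Ks}\mu(V_s)\de s\big)$. Then
\[
\nu\Big(\sup_{0\le t\le\tau}V_t\ge R\Big)\le m_\mu(T)/R .
\]
If $\tau=T$, then also $\nu(V_t)\le m_\mu(t)$ for $t\in[0,T]$.
\end{lemma}

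\begin{proof}
Let $S_t=e^{-Kt}V_t+K\int_t^Te^{-Ks}\mu(V_s)\de s$. By It\^o's formula and \ref{C1}, $S_{t\wedge\tau}$ is a nonnegative local supermartingale under $\nu$. Also $\nu(S_0)\le e^{-KT}m_\mu(T)$. So it is a supermartingale. The first claim follows from the maximal inequality, and the second from $\nu(S_t)\le\nu(S_0)$.
\end{proof}

\begin{theorem}\label{unique}
Assume \ref{C1}--\ref{C4}, with $\alpha,\beta\ge0$, $\alpha+\beta\le1$ and $\beta<1$. Then \eqref{MV} has at most one solution in $\cP_V$.
\end{theorem}

\begin{proof}
Let $\mu^1,\mu^2\in\cP_V$ be solutions. The pairs $(\mu^i,F^{\mu^i})$ are admissible by \ref{C3}, since $V_T^*$ is finite on every path. By Lemma \ref{apriori}, both laws satisfy \eqref{bounds} for some $L$. Since $U^\alpha\le U^{1-\beta}$, condition \ref{C2} lets us apply Lemma \ref{critical} with $w(t)=K\rho_t(\mu^1,\mu^2)$, which is non-decreasing and at most $2KL$. Now \eqref{osgood}, with $\ell(t)=\rho_t(\mu^1,\mu^2)^2$, gives $\rho_T(\mu^1,\mu^2)=0$.
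\end{proof}

The proof uses \ref{C1} and \ref{C2} only for the two solutions being compared, so $K$ may depend on them.

\begin{corollary}\label{delay}
Suppose that
\[
F(t,x,\mu)=\int_{[-r,0]}\int_\cC k_0(t,s,x,y_{t+s})\,\mu(\de y)\kappa(\de s),
\]
where $k_0$ is Borel and depends only on the path of $x$ up to time $t$. Assume \eqref{range}, \ref{C4} and, for all $t,s,x$ and $z\in\R^d$,
\begin{gather*}
\partial_tV+\nabla V\cdot\big(b+\sigma k_0(t,s,x,z)\big)+\tfrac12\operatorname{tr}(\sigma^T\mathrm D^2V\sigma)\le KV(t,x_t),\\
|k_0(t,s,x,z)|\le K\,V(t+s,x_{t+s})^\alpha\,V(t+s,z)^\beta .
\end{gather*}
Then \ref{C1}--\ref{C3} hold, and \eqref{MV} has at most one solution among all laws.
\end{corollary}

\begin{proof}
Integrating the first inequality gives \ref{C1}. It also shows that $e^{-Kt}V_t$ is a supermartingale under any solution, so every solution lies in $\cP_V$. The second inequality gives \ref{C3}. If $\mu$ and $\nu$ have the same initial law, only $s>-t$ contributes to $F^\mu-F^\nu$. Since $\alpha+\beta\le1$, H\"older's inequality gives
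\[
\int\mathbf 1_{\{s>-t\}}|k_0(t,s,x,y_{t+s})|\,\kappa(\de s)\le K\,U_t(x)^\alpha U_t(y)^\beta ,
\]
which implies \ref{C2}. Apply Theorem \ref{unique}.
\end{proof}

\begin{remark}
Corollary 2.5 of \cite{MS} corresponds to $b=0$ and $(\alpha,\beta)=(1/4,1/2)$, after replacing $V$ by $V+1$. There the kernel is bounded by $C\eta(x)\varphi(z)$ with $\eta^4+\varphi^2\le CV$. Corollary \ref{delay} replaces this by $\eta^q+\varphi^p\le CV$, for any conjugate pair $1<p,q<\infty$. It also allows $\eta\le CV$ with $\varphi$ bounded. The opposite endpoint, $\varphi\le CV$ with $\eta$ bounded, fails by Example \ref{corner}.
\end{remark}

\section{Existence Result}

Lemma \ref{critical} also makes the Picard iteration converge. We state this for a general weight $U$, and then verify the hypotheses from the Lyapunov conditions.

\begin{theorem}\label{picard}
Let $U\ge1$ be continuous and adapted, and let $0\le\beta<1$. Let $\cK$ be a nonempty set of laws, closed in total variation, whose members satisfy \eqref{bounds} with a common $L$. Suppose that
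\[
|F(t,x,\mu)-F(t,x,\nu)|\le K\,U_t(x)^{1-\beta}\rho_t(\mu,\nu)\qquad(\mu,\nu\in\cK),
\]
and that there is a map $\Phi:\cK\to\cK$ for which every pair $(\Phi(\mu),F^\mu)$ is admissible. Then the iterates of $\Phi$, started anywhere in $\cK$, converge in total variation to a solution of \eqref{MV}.
\end{theorem}

\begin{proof}
By Lemma \ref{critical},
\begin{equation}\label{contraction}
\rho_t(\Phi(\mu),\Phi(\nu))^2\le C\omega\Big(K^2\int_0^t\rho_s(\mu,\nu)^2\de s\Big).
\end{equation}
Let $\mu^{n+1}=\Phi(\mu^n)$ and $\ell_N(t)=\sup_{n,m\ge N}\rho_t(\mu^n,\mu^m)^2\le4L^2$. Then $\ell_{N+1}(t)\le C\omega(K^2\int_0^t\ell_N\,\de s)$. By dominated convergence and \eqref{osgood}, the decreasing limit of $\ell_N$ is zero. Hence $\mu^n$ converges in total variation to some $\mu\in\cK$. H\"older's inequality gives
\[
\rho_T(\mu^n,\mu)\le(2L)^\beta\|\mu^n-\mu\|_{T,1}^{1-\beta}\to0 .
\]
By \eqref{contraction}, $\Phi(\mu^n)\to\Phi(\mu)$, so $\Phi(\mu)=\mu$.
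\end{proof}

Case B of the next theorem uses a fixed point argument on a set of Girsanov densities. Such arguments are familiar from mean field games; see \cite{CL}.

\begin{theorem}\label{exist}
Let $U$ be given by \eqref{weights}, and assume \ref{C1}, \ref{C3} and \ref{C4}.
\begin{description}
\item[Case A:] If \ref{C2} holds with $\alpha+\beta\le1$ and $\beta<1$, then \eqref{MV} has exactly one solution in $\cP_V$.
\item[Case B:] If $F$ has a kernel with $|k(t,x,y)|\le\eta(V_t^*(x))U_t(y)^\beta$, where $0\le\beta<1$ and $\eta$ is any finite increasing function, then \eqref{MV} has at least one solution in $\cP_V$.
\end{description}
\end{theorem}

\begin{proof}
Increase $v_0$ so that $v_0\ge\sup_tV(t,0)$, and put $L=v_0e^{2KT}$. Let $\cK\subset\cP_V$ be the set of laws with initial law $\Xi$ such that
\[
\mu(V_t)\le v_0e^{2Kt}\quad(0\le t\le T),\qquad\mu\Big(\sup_{0\le t\le T}V_t\ge R\Big)\le L/R\quad(R\ge1).
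\]
This set is convex and closed in total variation, and its members satisfy \eqref{bounds}.

Let $\mu$ be a member of $\cK$ or the point mass at the zero path. In both cases $m_\mu(t)\le v_0e^{2Kt}$. By \ref{C3}, $Z=\cE(\int F^\mu\cdot\de B)$ is defined on $[0,T]$ under $P$. Put $\theta_n=T\wedge\inf\{t\ge0:V_t^*\ge n\}$. Since $F^\mu$ is bounded before $\theta_n$, the measure $P^n=Z_{\theta_n}P$ is a law solving $\mathsf E(F^\mu)$ up to $\theta_n$. By Lemma \ref{apriori},
\[
P^n(\theta_n<T)\le\varepsilon_n:=\Xi(V_0^*\ge n)+L/n\to0 .
\]
Hence $\E_PZ_T\ge P^n(\theta_n=T)\to1$, and $\Phi(\mu)=Z_TP$ is a law solving $\mathsf E(F^\mu)$. By Lemma \ref{apriori} again, $\Phi(\mu)\in\cK$. Thus $\cK$ is nonempty and invariant under $\Phi$.

\emph{Case A.} Apply Theorems \ref{picard} and \ref{unique}.

\emph{Case B.} For $\mu\in\cK$ we have $|F^\mu|\le\eta(n)L$ before $\theta_n$. So $\E_PZ_{\theta_n}^2\le C_n^2$, with $C_n$ independent of $\mu$. Consequently $\Phi$ maps $\cK$ into
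\[
\cK'=\{\nu\in\cK:\ \nu(G)\le C_nP(G)^{1/2}+\varepsilon_n\text{ for all }G\in\cF_T,\ n\ge1\}.
\]
Identified with a set of densities, $\cK'$ is a nonempty, convex, closed and uniformly integrable subset of the separable space $L^1(P)$. It is therefore compact and metrizable in the weak topology of $L^1(P)$.

Let $\mu_j\to\mu$ in $\cK'$ for this topology. For every $\nu\in\cK$, the set $\{y:U_t(y)>R\}$ contributes at most $\eta(V_t^*(x))LR^{\beta-1}$ to $F(t,x,\nu)$. Off this set, $k(t,x,\cdot)$ is bounded. Hence $F^{\mu_j}\to F^\mu$ pointwise, and by dominated convergence $\int_0^T|F^{\mu_j}-F^\mu|^2\de t\to0$ on every path. The densities of $\Phi(\mu_j)$ thus converge to that of $\Phi(\mu)$ in probability, and in $L^1(P)$ by Scheff\'e's lemma. The Schauder-Tychonoff theorem gives a fixed point of $\Phi$.
\end{proof}

\begin{corollary}\label{coeff}
Suppose that $F$ has kernel $k$.
\begin{enumerate}
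\item Let $r=0$, $m_1>0$, $m_2\ge0$ and $m=m_1+m_2$. Let $k$ depend on $y$ only through $y_t$, and assume
\[
|k(t,x,y)|\le K\jb{x_t}^{m_1}\jb{y_t}^{m_2},\qquad
2x_t\cdot(b+\sigma k)+\max(1,m-1)|\sigma|^2\le K\jb{x_t}^2 .
\]
If $\Xi$ has a finite moment of order $m$, then \eqref{MV} has exactly one solution.
\item Let $b=0$, $\sigma=I$ and $\|x\|_t=\sup_{-r\le s\le t}|x_s|$. Assume
\[
|k(t,x,y)|\le K(1+\|x\|_t+\|y\|_t),\qquad\Xi(\|\cdot\|_0^2)<\infty .
\]
Then \eqref{MV} has exactly one solution with $\mu(\|\cdot\|_T)<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Apply Corollary \ref{delay} and Theorem \ref{exist} with $V(x)=\jb x^m$, $\alpha=m_1/m$ and $\beta=m_2/m$.

2. If a solution has $\mu(\|\cdot\|_T)<\infty$, its drift has linear growth, and Gronwall's lemma gives $\mu(\|\cdot\|_T^2)<\infty$. Uniqueness follows from Theorem \ref{abstract}(ii) with $p=q=2$.

For existence take $U_t=(1+\|X\|_t)^2$ and $\beta=1/2$, so that $|k|\le KU_t(x)^{1/2}U_t(y)^{1/2}$. Let $c$ be the $L^2(P)$-norm of $1+\|X\|_0+\sup_{0\le t\le T}|X_t-X_0|$. Let $\cK$ be the set of laws with initial law $\Xi$ and $\mu(U_t)^{1/2}\le ce^{2Kt}$ for all $t\in[0,T]$. This set contains $P$ and is closed in total variation. Its members satisfy \eqref{bounds} because $U$ is non-decreasing. For $\mu\in\cK$ the drift $F^\mu$ has linear growth. By Bene\v s' criterion \cite[Corollary 3.5.16]{KS}, applied conditionally on $\cF_0$, its Girsanov exponential is a martingale and defines a solution $\Phi(\mu)$ of $\mathsf E(F^\mu)$. The function $u(t)=\Phi(\mu)(U_t)^{1/2}$ is bounded, by the pathwise Gronwall inequality, and satisfies
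\[
u(t)\le c+K\int_0^t\big(u(s)+ce^{2Ks}\big)\de s .
\]
Hence $u(t)\le ce^{2Kt}$, and Theorem \ref{picard} applies.
\end{proof}

\section{Non-Uniqueness Result}

Example \ref{corner} rules out $\beta\ge1$. To rule out $\alpha+\beta>1$ we use an interaction that only rotates the plane, and therefore does not affect radial Lyapunov functions. We identify $\R^2$ with $\mathbb C$.

\begin{theorem}\label{rotation}
Let $T>0$, $m_1>0$, $m_2\ge0$ and $m_2<\gamma<m_1+m_2$. Let $\xi$ be real, with $\mathbb P(\xi>u)=(2/u)^\gamma$ for $u\ge2$, and put
\[
k(x,y)=\frac{ix}{\jb x}\big(\jb x^{m_1}+\jb y^{m_2}\big)\tanh(\im y),\qquad x,y\in\mathbb C .
\]
Then the equation $\de X_t=\tilde\E k(X_t,\tilde X_t)\de t+\de W_t$, $X_0=\xi$, has two weak solutions on $[0,T]$ with different marginal laws. Both satisfy $\E\sup_{t\le T}|X_t|^m<\infty$ for every $0<m<\gamma$.
\end{theorem}

\begin{proof}
\emph{Reduction to two scalar functions.} Let $Y=\xi+W'$, where $W'$ is a planar Brownian motion independent of $\xi$. For real $g,h\in C[0,T]$ put
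\[
\Theta_t=\int_0^t\frac{g_s\jb{Y_s}^{m_1}+h_s}{\jb{Y_s}}\,\de s,\qquad X_t=e^{i\Theta_t}Y_t,\qquad W_t=\int_0^te^{i\Theta_s}\de W'_s .
\]
Then $W$ is a Brownian motion, $|X|=|Y|$, and
\[
\de X_t=\frac{iX_t}{\jb{X_t}}\big(g_t\jb{X_t}^{m_1}+h_t\big)\de t+\de W_t .
\]
So $X$ has the stated moments. It is a solution whenever $(g,h)$ is a fixed point of
\[
\Gamma(g,h)=(I^0,I^{m_2}),\qquad I^\delta_t=\E\big[\jb{Y_t}^\delta\tanh(\im X_t)\big].
\]
By symmetry, $(0,0)$ is a fixed point. It suffices to find another with $g\not\equiv0$.

Let $H=\E\sup_{t\le T}\jb{Y_t}^{m_2}\in[1,\infty)$ and $\vartheta=(\gamma-m_2)/m_1\in(0,1)$. Fix an integer $N$ with $\vartheta(N+3)<N$. For $0<t_0\le1\wedge T$ consider the nonempty closed convex set
\[
\mathcal S=\big\{(g,h)\in C[0,T]^2:\ |g|\le1,\ |h|\le H,\ \text{and } g_t\ge t^{N+2},\ h_t\ge t^N\text{ for }t\le t_0\big\}.
\]
The map $\Gamma$ is continuous on $\mathcal S$ by dominated convergence. On $\mathcal S$ we have $|\dot\Theta|\le H+\sup_t\jb{Y_t}^{m_1}$, so $X$ has a modulus of continuity depending only on the path of $Y$. By dominated convergence, $\Gamma(\mathcal S)$ is equicontinuous. Also $|I^0|\le1$ and $|I^{m_2}|\le H$. By Schauder's theorem, it remains to show that $\Gamma$ preserves the two lower bounds when $t_0$ is small.

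\emph{The lower bounds.} Let $(g,h)\in\mathcal S$ and $0<t\le t_0$. Put
\[
G=\int_0^tg_s\de s\in\Big[\frac{t^{N+3}}{N+3},\,t\Big],\qquad
J=\int_0^th_s\de s\in\Big[\frac{t^{N+1}}{N+1},\,Ht\Big],\qquad R=G^{-1/m_1}.
\]
Below, $c,C>0$ depend only on $m_1,m_2,\gamma,T$. We first choose $\Lambda\ge2$ large and then $t_0$ small. In particular we may assume $R\ge3$, $J\le1$ and $\mathbb P(\Omega_t)\ge1/2$, where $\Omega_t=\{\sup_{s\le t}|W'_s|\le1\}$.

On $\Omega_t$ we have $\xi/2\le\re Y_s\le\jb{Y_s}\le2\xi$ for $s\le t$. Since $g,h\ge0$ on $[0,t]$, it follows that
\[
c(\xi^{m_1}G+J)\le\xi\Theta_t\le C(\xi^{m_1}G+J).
\]
Let $A=\Omega_t\cap\{\xi\le\Lambda R\}$. On $A$, the quantity $\xi^{m_1-1}G$ is at most $t$ if $m_1\le1$, and at most $\Lambda^{m_1-1}t^{1/m_1}$ if $m_1>1$. Thus $0\le\Theta_t\le1$ on $A$ when $t_0$ is small.

Write $\im X_t=u+v$, with $u=\re Y_t\sin\Theta_t$ and $v=\im Y_t\cos\Theta_t$. On $A$ we have $u\ge c(\xi^{m_1}G+J)$ and $|v|\le1$. Complex conjugation of $W'$ preserves its law, leaves $A$, $u$ and $\jb{Y_t}$ unchanged, and reverses the sign of $v$. Moreover
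\[
\tanh(u+v)+\tanh(u-v)\ge c\min(u,1)\qquad(u\ge0,\ |v|\le1),
\]
because the left-hand side vanishes at $u=0$, increases with $u$, and has derivative at least $2\cosh^{-2}2$ for $u\le1$. For $\delta\in\{0,m_2\}$, the independence of $\xi$ and $\Omega_t$ now gives
\[
\E\big[\jb{Y_t}^\delta\tanh(\im X_t);A\big]\ge c\,\E\big[\xi^\delta\min(1,\xi^{m_1}G+J);\,\xi\le\Lambda R\big]\ge c\,(J+R^{\delta-\gamma}).
\]
In the last step we kept only the events $\{2\le\xi<3\}$ and $\{R\le\xi\le2R\}$. For the complement of $A$, the tail of $\xi$ and the Gaussian bound on $\mathbb P(\Omega_t^c)$ give
\[
\E\big[\jb{Y_t}^\delta;A^c\big]\le C(\Lambda R)^{\delta-\gamma}+Ce^{-c/t}.
\]
Since $\delta<\gamma$, we can choose $\Lambda$ so that the first error term is at most half of the term $cR^{\delta-\gamma}$ above. Then
\[
I^0_t\ge cJ-Ce^{-c/t}\ge ct^{N+1}-Ce^{-c/t},\qquad
I^{m_2}_t\ge cG^\vartheta-Ce^{-c/t}\ge ct^{\vartheta(N+3)}-Ce^{-c/t}.
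\]
For small $t_0$ these bounds exceed $t^{N+2}$ and $t^N$ respectively, uniformly on $\mathcal S$. Hence $\Gamma(\mathcal S)\subset\mathcal S$.
\end{proof}

\begin{corollary}\label{sharp}
Let $\alpha,\beta\ge0$. Conditions {\rm(A)} and \ref{C1}--\ref{C4} guarantee uniqueness in $\cP_V$ if and only if $\alpha+\beta\le1$ and $\beta<1$. For every other pair there is an equation of the form \eqref{model}, with $d=2$, $\sigma=I$ and smooth $k$ and $V$, that satisfies \ref{C4} and both inequalities of Corollary \ref{delay}, and has two solutions in $\cP_V$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{unique}. If $\beta\ge1$, use Example \ref{corner}, noting that $V\ge1$. If $\beta<1<\alpha+\beta$, use Theorem \ref{rotation} with $m_1=\alpha$, $m_2=\beta$, $1<\gamma<\alpha+\beta$ and $V(x)=\jb x$. Then
\[
\nabla V(x)\cdot k(x,y)=0,\qquad\tfrac12\Delta V\le V,\qquad|k(x,y)|\le2V(x)^\alpha V(y)^\beta,\qquad\E V(\xi)<\infty .
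\]
In both examples the kernel bounds give \ref{C2} and \ref{C3}.
\end{proof}

\begin{remark}
Theorem \ref{rotation} shows that our other exponents are optimal too. Since $x\cdot k(x,y)=0$ and $\gamma$ can be arbitrarily close to $m_1+m_2$, no moment of order less than $m_1+m_2$ suffices in Corollary \ref{coeff}(1). Taking $m_1=m_2=1$, no moment of order less than $2$ suffices in Corollary \ref{coeff}(2). The same choice shows that $L^2(\de t\otimes\mu\otimes\mu)$ in Theorem \ref{abstract} cannot be replaced by $L^s(\de t\otimes\mu\otimes\mu)$ for any $s<2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BNP} M. Bergerhausen, P. Nikolaev and D. J. Pr\"omel.
Non-uniqueness for McKean--Vlasov SDEs with H\"older diffusion coefficients.
arXiv:2610.15017, 2026.

\bibitem{BRS} V. I. Bogachev, M. R\"ockner and S. V. Shaposhnikov.
Distances between transition probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov equations.
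\emph{J. Funct. Anal.}, 271:1262--1300, 2016.

\bibitem{CL} R. Carmona and D. Lacker.
A probabilistic weak formulation of mean field games and applications.
\emph{Ann. Appl. Probab.}, 25:1189--1231, 2015.

\bibitem{DV} K. Dzhaparidze and E. Valkeila.
On the Hellinger type distances for filtered experiments.
\emph{Probab. Theory Related Fields}, 85:105--117, 1990.

\bibitem{Han} Y. Han.
Solving McKean-Vlasov SDEs and SPDEs via relative entropy.
arXiv:2204.05709, 2022.

\bibitem{HLS} W. Hong, W. Liu and W. Stannat.
Quantitative blow-up and maximal solutions for McKean--Vlasov diffusions.
arXiv:2612.05685, 2026.

\bibitem{JS} J. Jacod and A. N. Shiryaev.
\emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem{KLS} Yu. M. Kabanov, R. Sh. Liptser and A. N. Shiryaev.
On the variation distance for probability measures defined on a filtered space.
\emph{Probab. Theory Related Fields}, 71:19--35, 1986.

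\bibitem{KS} I. Karatzas and S. E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}. Second edition, Springer, 1991.

\bibitem{L18} D. Lacker.
On a strong form of propagation of chaos for McKean-Vlasov equations.
\emph{Electron. Commun. Probab.}, 23(45):1--11, 2018.

\bibitem{L23} D. Lacker.
Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions.
\emph{Probab. Math. Phys.}, 4:377--432, 2023.

\bibitem{MRS} O. A. Manita, M. S. Romanov and S. V. Shaposhnikov.
On uniqueness of solutions to nonlinear Fokker--Planck--Kolmogorov equations.
\emph{Nonlinear Anal.}, 128, 2015. arXiv:1407.8047.

\bibitem{MS} S. Mehri and W. Stannat.
Weak solutions to Vlasov-McKean equations under Lyapunov-type conditions.
arXiv preprint, January 2019.

\bibitem{MV} Yu. S. Mishura and A. Yu. Veretennikov.
Existence and uniqueness theorems for solutions of McKean--Vlasov stochastic equations.
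arXiv:1603.02212.

\bibitem{Ren} P. Ren.
Singular McKean-Vlasov SDEs: well-posedness, regularities and Wang's Harnack inequality.
arXiv:2110.08846, 2021.

\bibitem{Sch} M. Scheutzow.
Uniqueness and non-uniqueness of solutions of Vlasov-McKean equations.
\emph{J. Austral. Math. Soc.}, 43:246--256, 1987.

\end{thebibliography}
\end{document}
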